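\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the existence of weak solutions for steady
compressible non-Newtonian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burtea and Szlenk on the existence of
steady weak solutions for compressible fluids with a monotone viscous stress of
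power-law growth, for their full range of exponents. The approximation has one
parameter and needs one a priori estimate. Compactness follows from an explicit
renormalization of a differential inequality for the weak limit of the
pressure, with no use of defect measures. The argument needs only strict
monotonicity of the stress, and it gives strong convergence in the norms of the
a priori estimate.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain of class $C^2$. We
look for a density $\varrho\geq0$ of prescribed total mass and a velocity $u$
such that
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\ddiv(\varrho u)=0 &&\text{in }\Omega,\\
&\ddiv(\varrho u\otimes u)-\ddiv\mS(\D u)+\nabla p(\varrho)=\varrho f+g
&&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\D u=\frac12(\nabla u+\nabla u^T)$, and $p(\varrho)=a\varrho^\gamma$ with
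$a>0$ and $\gamma>1$. The viscous stress is given by a continuous map
$\mS:\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$. For some $r>1$ and
$C_1,C_2>0$ it satisfies
\begin{equation}\label{growth}
|\mS(A)|\leq C_1|A|^{r-1},\qquad \mS(A):A\geq C_2|A|^r,
\end{equation}
and it is strictly monotone:
\begin{equation}\label{mono}
(\mS(A)-\mS(B)):(A-B)>0\qquad\text{whenever }A\neq B.
\end{equation}
The model case is the power law $\mS(A)=|A|^{r-2}A$.

\subsection{A brief overview of earlier work}

\paragraph{Incompressible case.}
The existence theory for stresses of this type goes back to Ladyzhenskaya
\cite{Lad}. Truncation methods later extended it to $r>\frac{2d}{d+2}$, both
for steady \cite{FMS} and for unsteady flows \cite{DRW}.

\paragraph{Compressible case.}
Here one must also identify the weak limit of the pressure. For Newtonian
fluids, Lions \cite{Lions} and Feireisl \cite{Fei} do so through the effective
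viscous flux, a tool tied to the linear isotropic form of the stress. For
nonlinear stresses, Mamontov \cite{Mam} and Feireisl, Liao and M\'alek
\cite{FLM} treat unsteady models in which $\ddiv u$ is exponentially integrable
or bounded.

Another approach derives an equation for the weak limit of $\varrho^\gamma$
from the energy balance and renormalizes it with the power $1/\gamma$. It was
proposed by Zhikov and Pastukhova \cite{ZP} (see \cite{FLM,BS} concerning a gap
in that paper) and found independently by Bresch and Burtea \cite{BB1}. The
latter applied it in \cite{BB2} to steady flows with a linear, nearly isotropic
stress. Burtea and Szlenk \cite{BS} then solved \eqref{main} by this approach.
Theirs is the only earlier proof of that result known to us, and our purpose is
to simplify it.

\subsection{Main results}

We write $t'=t/(t-1)$ for the conjugate of an exponent $t$, and set
\[
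s=\gamma r'=\frac{r\gamma}{r-1},\qquad V=(W^{1,r}_0(\Omega))^d .
\]
Integrals and function spaces are over $\Omega$ unless stated otherwise. The
notion of solution is that of \cite{BS}.

\begin{definition}
A weak solution of \eqref{main} is a pair $(\varrho,u)\in L^s\times V$ with
$\varrho\geq0$ such that, for all $\varphi\in C^1(\overline\Omega)$ and
$\psi\in V$,
\[
\int\varrho u\cdot\nabla\varphi=0,\qquad
\int\big(\mS(\D u)-\varrho u\otimes u\big):\nabla\psi
-\int p(\varrho)\ddiv\psi=\int(\varrho f+g)\cdot\psi .
\]
\end{definition}

\begin{theorem}\label{existence}
Assume \eqref{growth}, \eqref{mono}, $\gamma>1$, and either
\begin{equation}\label{range}
r\geq d,\qquad\text{or}\qquad
\frac{3d}{d+2}<r<d\ \text{ and }\ \gamma>\frac{d(r-1)}{(d+2)r-3d}.
\end{equation}
For every $M>0$ and $f,g\in(L^\infty)^d$, system \eqref{main} has a weak
solution with
\begin{equation}\label{bounds}
\int\varrho=M,\qquad \int\mS(\D u):\D u+\|\varrho\|_{L^s}\leq C .
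\end{equation}
The constant $C$ depends only on $M$, $\Omega$, $\|f\|_{L^\infty}$,
$\|g\|_{L^\infty}$ and the fixed parameters $r,\gamma,a,C_1,C_2$.
\end{theorem}

This contains the main result of Burtea and Szlenk \cite[Theorem 1.3]{BS}, who
bound the left-hand side of \eqref{mono} from below by $C_3|A-B|^\ell$. The
same proof gives their stability result \cite[Theorem 1.4]{BS}, with the
convergence of $\D u_n$ improved from $L^t$, $t<r$, to $L^r$.

\begin{theorem}\label{stability}
Let $\mS$, $r$ and $\gamma$ be as in Theorem \ref{existence}, and let
$(f_n,g_n)\rightharpoonup(f,g)$ weakly-$*$ in $L^\infty$. Let $(\varrho_n,u_n)$
be weak solutions with forces $f_n,g_n$, bounded in $L^s\times V$. Then a
subsequence converges strongly in $L^s\times V$ to a weak solution with forces
$f,g$.
\end{theorem}

We do not discuss the time-discrete Herschel--Bulkley model also studied in
\cite{BS}.

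\subsection{Main ideas of the proof}

Let $u$ and $P$ be the weak limits of the approximate velocities and pressures.
As in \cite{ZP,BB2,BS}, the monotonicity of $\mS$ leads to
\begin{equation}\label{sub}
\ddiv(Pu)+(\gamma-1)P\ddiv u\leq0 .
\end{equation}
The velocities converge strongly as soon as $\int P\ddiv u\geq0$, but
integrating \eqref{sub} gives the opposite sign. More generally, for
nondecreasing $\beta$, formal multiplication of \eqref{sub} by $\beta'(P)$
gives
\[
\int\big(\gamma P\beta'(P)-\beta(P)\big)\ddiv u\leq0 .
\]
We would like to take $\beta(z)=-z$, which is not allowed. However, the
integrand does not change when a multiple of $z^{1/\gamma}$ is added to
$\beta$, and \emph{$Kz^{1/\gamma}-z$ is increasing on an interval that exhausts
$(0,\infty)$ as $K\to\infty$}. Continuing this function by a constant beyond
its maximum yields the desired sign. This is Lemma \ref{key}, the main new
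point.

The special role of $z^{1/\gamma}$ is known from \cite{ZP,BB1,BB2,BS}, and a
related device appears in Lions' treatment of steady flows \cite{Lions}. From
\cite{BS} we also keep the mollification of $P$, its shift by a small constant,
and the order of the argument: velocity first, then pressure. In \cite{BS},
however, $\beta(z)=z^{1/\gamma}$. This leaves the product of a defect measure
with the merely measurable function $P^{1/\gamma-1}$, and an argument based on
Egorov's theorem is needed to show that the measure vanishes on large compact
sets. With our choice of $\beta$ the defect is discarded by its sign. We obtain
convergence in $V$ itself, so the pressure converges by the same inequality
that bounds it, with no need for a representation by Newtonian potentials.

The construction is shorter as well. The scheme of \cite{BS} has four
parameters, and we solve its last level directly. The mass flux
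$\varrho u-\varepsilon\nabla\varrho$ is the Helmholtz projection of
$\varrho u$, so the fixed point map involves no derivatives of its arguments
and is compact by Sobolev embedding. One estimate serves both the fixed point
and the limit $\varepsilon\to0$, and it covers $r<d$, $r=d$ and $r>d$ together.

Section \ref{proofs} introduces the approximate problem, proves the estimate
and passes to the limit. The fixed point argument is in Appendix
\ref{construction}. Appendix \ref{tools} states the classical tools (T1)--(T5)
that we use.

\section{Proofs of Theorem \ref{existence} and Theorem \ref{stability}}
\label{proofs}

\subsection{Approximate problem}

Fix a finite exponent $q$ such that
\begin{equation}\label{q}
q>\max\{d,\,r,\,2r'\gamma'\},\qquad \frac1q>\frac1r-\frac1d .
\end{equation}
If $r\geq d$, any large $q$ will do. If $r<d$, we need $r^*=\frac{dr}{d-r}$ to
exceed the maximum. Clearly $r^*>r$, and $r^*>d$ because
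$r>\frac{3d}{d+2}>\frac d2$. Finally, $r^*>2r'\gamma'$ is equivalent to
$\frac1\gamma<\frac{(d+2)r-3d}{d(r-1)}$, which holds by \eqref{range}. Define
$m\in(1,q)$ by $\frac1m=\frac1s+\frac1q$. Since
$\frac1s+\frac2q<\frac1{\gamma r'}+\frac1{\gamma'r'}=\frac1{r'}$, we have
\begin{equation}\label{m}
\frac1m+\frac1q+\frac1r<1 .
\end{equation}

By Korn's inequality we may norm $V$ by $\|u\|_V=\|\D u\|_{L^r}$. The
embeddings $W^{1,q}\subset C(\overline\Omega)$ and $V\subset L^q$ are compact
by \eqref{q}, and so is $L^{q'}\subset V'$ by duality. For $u,\psi\in V$,
$P\in L^{r'}$ and a vector field $J\in L^m$, we define elements of $V'$ by
\[
\langle\cA u,\psi\rangle=\int\mS(\D u):\D\psi,\qquad
\langle\nabla P,\psi\rangle=-\int P\ddiv\psi,\qquad
\langle\ddiv(u\otimes J),\psi\rangle=-\int u\cdot(J\cdot\nabla)\psi .
\]

We call $J\in L^t$, $1<t<\infty$, \emph{solenoidal} if
$\int J\cdot\nabla\varphi=0$ for all $\varphi\in C^1(\overline\Omega)$, and
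hence for all $\varphi\in W^{1,t'}$. If $J\in L^m$ is solenoidal, then
\eqref{m} allows the choice $\varphi=u\cdot\psi$, which gives
\begin{equation}\label{convection}
\ddiv(u\otimes J)=(J\cdot\nabla)u\in L^{q'},\qquad
\langle\ddiv(u\otimes J),u\rangle=0 .
\end{equation}

We use the classical regularization $\ddiv(\varrho u)=\varepsilon\Delta\varrho$
with a Neumann condition, together with the matching correction of the
convective term; compare \cite[Chapter 4]{NS} and \cite[Theorem 2.3]{BS}.

\begin{proposition}\label{approx}
For every $\varepsilon>0$ there are $0\leq\varrho\in W^{1,q}$ with
$\int\varrho=M$ and $u\in V$ such that
\begin{gather}
J:=\varrho u-\varepsilon\nabla\varrho\quad\text{is solenoidal},\label{mass}\\
\ddiv(u\otimes J)+\cA u+\nabla p(\varrho)=\varrho f+g\quad\text{in }V'.
\label{momentum}
\end{gather}
\end{proposition}

Appendix \ref{construction} deduces this from the estimate that we prove next.

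\subsection{Uniform estimates}

We first turn \eqref{mass} into an inequality for the pressure.

\begin{lemma}
Let $\varepsilon>0$, $0\leq\varrho\in W^{1,q}$ and $u\in V$ satisfy
\eqref{mass}, and write $p=p(\varrho)$. Then
\begin{equation}\label{pressure}
(\gamma-1)\int\varphi\,p\ddiv u\leq\int(pu-\varepsilon\nabla p)\cdot\nabla\varphi
\qquad\text{for all }0\leq\varphi\in C^1(\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Since $\varrho$ is bounded, $J\in L^q$ and $q>2$, we may test \eqref{mass} with
$a\gamma(\varrho+h)^{\gamma-1}\varphi\in W^{1,q}$, where $0<h<1$. Dropping the
nonpositive term containing $|\nabla\varrho|^2$, we get
\[
0\leq a\gamma\int(\varrho+h)^{\gamma-1}J\cdot\nabla\varphi
+a\gamma(\gamma-1)\int\varphi\,\varrho(\varrho+h)^{\gamma-2}\,u\cdot\nabla\varrho .
\]
As $\varrho(\varrho+h)^{\gamma-2}\leq(\varrho+1)^{\gamma-1}$, dominated
convergence for $h\to0$ gives
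\[
0\leq\int(\gamma pu-\varepsilon\nabla p)\cdot\nabla\varphi
+(\gamma-1)\int\varphi\,u\cdot\nabla p .
\]
Integrating the last term by parts gives \eqref{pressure}.
\end{proof}

The case $\lambda=1$ of the next statement is the approximate problem. The
other values occur in the fixed point argument.

\begin{proposition}\label{estimate}
Let $\varepsilon>0$ and $0<\lambda\leq1$. Suppose that
$0\leq\varrho\in W^{1,q}$ and $u=\lambda w\in V$ satisfy $\int\varrho\leq M$,
\eqref{mass} and
\begin{equation}\label{momentum-lambda}
\ddiv(u\otimes J)+\cA w+\nabla p(\varrho)=\varrho f+g .
\end{equation}
Then $\|\varrho\|_{L^s}+\|u\|_V+\|J\|_{L^m}\leq C$, where $C$ depends only on
the quantities listed in Theorem \ref{existence}.
\end{proposition}

\begin{proof}
Put $R=1+\|\varrho\|_{L^s}$ and $\theta=s'/q$, so that $\theta<1$ by \eqref{m}.
Interpolation between $L^1$ and $L^s$ gives
\[
\|\varrho f+g\|_{L^{q'}}\leq CR^\theta,\qquad
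\int p(\varrho)\leq CR^{(\gamma-1)s'} .
\]
Test \eqref{momentum-lambda} with $w=u/\lambda$. The convective term vanishes
by \eqref{convection}, and $\int p(\varrho)\ddiv w\leq0$ by \eqref{pressure}
with $\varphi=1$. Hence $C_2\|w\|_V^r\leq CR^\theta\|w\|_V$, and so
\begin{equation}\label{est-u}
\|u\|_V\leq\|w\|_V\leq CR^{\frac\theta{r-1}},\qquad
\|\cA w\|_{V'}\leq C_1\|w\|_V^{r-1}\leq CR^\theta .
\end{equation}
By \eqref{mass}, $\varrho u=J+\nabla(\varepsilon\varrho)$ is a Helmholtz
decomposition. Thus (T1) and \eqref{m} give
\begin{equation}\label{est-J}
\|J\|_{L^m}\leq C\|\varrho\|_{L^s}\|u\|_{L^q}\leq CR^{1+\frac\theta{r-1}},
\qquad
\|u\otimes J\|_{L^{r'}}\leq CR^{1+\frac{2\theta}{r-1}} .
\end{equation}
Now (T2) and \eqref{momentum-lambda} yield
\[
a(R-1)^\gamma=\|p(\varrho)\|_{L^{r'}}
\leq C\Big(R^{(\gamma-1)s'}+R^\theta+R^{1+\frac{2\theta}{r-1}}\Big).
\]
All three exponents on the right are less than $\gamma$. Indeed $s'<\gamma'$,
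$\theta<1$, and by \eqref{q}
\[
2\theta<\frac{s'}{r'\gamma'}=\frac{\gamma-1}{s-1}<\frac{\gamma-1}{r'-1}
=(\gamma-1)(r-1).
\]
Therefore $R\leq C$, and \eqref{est-u}, \eqref{est-J} give the other two
bounds.
\end{proof}

\subsection{Limit passage with $\varepsilon\to0$}

\begin{lemma}\label{key}
Let $u\in V$ and $0\leq P\in L^{r'}$ satisfy
\begin{equation}\label{subsolution}
(\gamma-1)\int\varphi P\ddiv u\leq\int Pu\cdot\nabla\varphi
\qquad\text{for all }0\leq\varphi\in C^1(\overline\Omega).
\end{equation}
Then $\int P\ddiv u\geq0$.
\end{lemma}

\begin{proof}
Extend $P$ and $u$ by zero, so that $u\in W^{1,r}(\R^d)$. Let the subscript
$\delta$ denote convolution with a standard mollifier $\omega_\delta\geq0$.
Taking $\varphi=\omega_\delta(x-\cdot)$ in \eqref{subsolution} gives
$\ddiv(Pu)_\delta+(\gamma-1)(P\ddiv u)_\delta\leq0$. Hence
\[
u\cdot\nabla P_\delta+\gamma P_\delta\ddiv u\leq e_\delta:=
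\ddiv\big(P_\delta u-(Pu)_\delta\big)
+(\gamma-1)\big(P_\delta\ddiv u-(P\ddiv u)_\delta\big).
\]
Here $e_\delta\to0$ in $L^1$, by (T3) and because $P_\delta\ddiv u$ and
$(P\ddiv u)_\delta$ both tend to $P\ddiv u$ in $L^1$. For $h>0$, the smooth
function $Q=P_\delta+h\geq h$ satisfies
\begin{equation}\label{Q}
u\cdot\nabla Q+\gamma Q\ddiv u\leq e_\delta+\gamma h\ddiv u
\qquad\text{a.e. in }\Omega.
\end{equation}
For $k>0$ define $\beta\in C^1(0,\infty)$ by
\[
\beta(z)=\gamma k^{1/\gamma'}z^{1/\gamma}-z\quad\text{for }z\leq k,\qquad
\beta(z)=(\gamma-1)k\quad\text{for }z\geq k .
\]
Then
\[
\beta'(z)=\big((k/z)^{1/\gamma'}-1\big)^+,\qquad
\gamma z\beta'(z)-\beta(z)=-(\gamma-1)\min\{z,k\}.
\]
Multiply \eqref{Q} by $\beta'(Q)\in[0,(k/h)^{1/\gamma'}]$ and integrate. Since
$\int u\cdot\nabla\beta(Q)=-\int\beta(Q)\ddiv u$, we obtain
\[
-(\gamma-1)\int\min\{P_\delta+h,k\}\ddiv u
\leq(k/h)^{1/\gamma'}\|e_\delta\|_{L^1}
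+\gamma k^{1/\gamma'}h^{1/\gamma}\|\ddiv u\|_{L^1}.
\]
Letting $\delta\to0$ and then $h\to0$ gives $\int\min\{P,k\}\ddiv u\geq0$. As
$P\ddiv u\in L^1$, we may let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
\underline{First step: weak limits.}
Let $\varepsilon_n\to0$, take $\varrho_n,u_n,J_n$ from Proposition
\ref{approx}, and put $p_n=p(\varrho_n)$. By Proposition \ref{estimate}, along
a subsequence,
\[
\varrho_n\rightharpoonup\varrho\ \text{ in }L^s,\qquad
p_n\rightharpoonup P\ \text{ in }L^{r'},\qquad
u_n\rightharpoonup u\ \text{ in }V,\qquad u_n\to u\ \text{ in }L^q .
\]
The limits satisfy $\varrho,P\geq0$ and, in view of \eqref{growth}, also
\eqref{bounds}.

The sequence $\varepsilon_n\nabla\varrho_n=\varrho_nu_n-J_n$ is bounded in
$L^m$. Hence
$\varepsilon_n\nabla p_n=a\gamma\varrho_n^{\gamma-1}\varepsilon_n\nabla\varrho_n$
is bounded in $L^t$, where
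$\frac1t=\frac{\gamma-1}s+\frac1m=\frac1{r'}+\frac1q<1$. Both sequences tend to
zero in $\mathcal D'(\Omega)$, and therefore weakly in these spaces. It follows
that $J_n\rightharpoonup\varrho u$ in $L^m$, so $\varrho u$ is solenoidal. It
also follows from \eqref{pressure} that
\begin{equation}\label{limsup}
(\gamma-1)\limsup_{n\to\infty}\int\varphi\,p_n\ddiv u_n
\leq\int Pu\cdot\nabla\varphi
\qquad\text{for all }0\leq\varphi\in C^1(\overline\Omega).
\end{equation}
Finally, by \eqref{momentum}, \eqref{convection} and \eqref{m},
\[
F_n:=\cA u_n+\nabla p_n=\varrho_nf+g-(J_n\cdot\nabla)u_n
\]
is bounded in $L^{q'}$. We may thus assume that $F_n$ converges strongly in
$V'$.

\medskip
\underline{Second step: strong convergence of the velocity.}
Put $v_n=u_n-u$ and
\[
E_n=\big(\mS(\D u_n)-\mS(\D u)\big):\D v_n\geq0 .
\]
Let $0\leq\varphi\in C^1(\overline\Omega)$. Since $\varphi v_n\rightharpoonup0$
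in $V$,
\[
\langle F_n,\varphi v_n\rangle
=\int\varphi\big(\mS(\D u_n):\D v_n-p_n\ddiv v_n\big)
+\int\big(\mS(\D u_n)v_n-p_nv_n\big)\cdot\nabla\varphi\longrightarrow0 .
\]
The last integral tends to zero because $v_n\to0$ in $L^r$. By weak
convergence, $\int\varphi\,\mS(\D u):\D v_n\to0$ and
$\int\varphi\,p_n\ddiv u\to\int\varphi P\ddiv u$. Thus
$\int\varphi E_n=\int\varphi\,p_n\ddiv u_n-\int\varphi P\ddiv u+o(1)$, and
\eqref{limsup} gives
\begin{equation}\label{defect}
0\leq\limsup_{n\to\infty}\int\varphi E_n
\leq\frac1{\gamma-1}\int Pu\cdot\nabla\varphi-\int\varphi P\ddiv u .
\end{equation}
In particular \eqref{subsolution} holds, so $\int P\ddiv u\geq0$ by Lemma
\ref{key}. Now \eqref{defect} with $\varphi=1$ shows that $\int E_n\to0$. By
strict monotonicity (Lemma \ref{monotone}), $u_n\to u$ in $V$ and
$\cA u_n\to\cA u$ in $V'$.

\medskip
\underline{Third step: strong convergence of the density.}
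The sequence $\nabla p_n=F_n-\cA u_n$ now converges strongly in $V'$,
necessarily to $\nabla P$. Since also $\int(p_n-P)\to0$, (T2) gives $p_n\to P$
in $L^{r'}$. The inequality $|x-y|^\gamma\leq|x^\gamma-y^\gamma|$ for
$x,y\geq0$ then shows that $\varrho_n\to(P/a)^{1/\gamma}$ in $L^s$. Hence
$P=p(\varrho)$. Moreover $u_n\otimes J_n\rightharpoonup\varrho u\otimes u$ in
$L^{r'}$, by \eqref{m} and the first step. We can therefore pass to the limit
in every term of \eqref{momentum}, and $(\varrho,u)$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Every weak solution satisfies \eqref{pressure} with $\varepsilon=0$. To see
this, extend $(\varrho,u)$ by zero. Then $\ddiv(\varrho u)_\delta=0$, so (T3)
gives $\ddiv(\varrho_\delta u)\to0$ in $L^t$, where $\frac1t=\frac1s+\frac1r$.
Since $p'(\varrho_\delta)$ is bounded in $L^{s/(\gamma-1)}=L^{t'}$,
\[
\ddiv(p(\varrho_\delta)u)+(\gamma-1)p(\varrho_\delta)\ddiv u
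=p'(\varrho_\delta)\ddiv(\varrho_\delta u)\to0\quad\text{in }L^1 .
\]
The claim follows on testing with $\varphi$, because
$p(\varrho_\delta)\to p(\varrho)$ in $L^{r'}$.

The three steps above now apply with $\varepsilon_n=0$, $J_n=\varrho_nu_n$ and
forces $f_n,g_n$, the assumed bounds replacing Proposition \ref{estimate}. In
the last step $\varrho_nf_n\rightharpoonup\varrho f$ in $L^s$, since
$\varrho_n$ converges strongly.
\end{proof}

\begin{appendices}

\section{Construction of approximate solutions}\label{construction}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $X=C(\overline\Omega)\times(L^q)^d$, and write
$\varrho^\pm=\max\{\pm\varrho,0\}$. For $(\varrho,u)\in X$, (T1) provides a
unique solenoidal $J\in L^q$ and a unique $\sigma\in W^{1,q}$ with
\[
\varrho^+u=J+\varepsilon\nabla\sigma,\qquad\int\sigma=M .
\]
As $u\otimes J\in L^{q/2}\subset L^{r'}$, Lemma \ref{monotone} allows us to
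define
\[
w=\cA^{-1}\big(\varrho f+g-\nabla p(\varrho^+)-\ddiv(u\otimes J)\big),\qquad
\mathcal T(\varrho,u)=(\sigma,w).
\]
Each operation in this definition is continuous and maps bounded sets to
bounded sets. So the same is true of $\mathcal T:X\to W^{1,q}\times V$, and
$\mathcal T:X\to X$ is continuous and compact.

Suppose that $(\varrho,u)=\lambda\mathcal T(\varrho,u)=(\lambda\sigma,\lambda w)$
with $0<\lambda\leq1$. Then
$J=\varrho^+u-\frac\varepsilon\lambda\nabla\varrho$, and
\[
0=\int J\cdot\nabla\varrho^-=\frac\varepsilon\lambda\int|\nabla\varrho^-|^2 .
\]
Thus $\varrho^-$ is constant, and it is zero because $\int\varrho=\lambda M>0$.
Proposition \ref{estimate}, with $\varepsilon/\lambda$ in place of
$\varepsilon$, now gives $\|u\|_{L^q}\leq C$. By (T1) and Poincar\'e's
inequality,
\[
\|\varrho\|_{W^{1,q}}\leq\|\sigma\|_{W^{1,q}}
\leq C_\varepsilon\big(1+\|\varrho\|_{L^\infty}\big).
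\]
Since $W^{1,q}\subset C(\overline\Omega)$ is compact, Ehrling's inequality
$\|\varrho\|_{L^\infty}\leq\eta\|\varrho\|_{W^{1,q}}+C_\eta\|\varrho\|_{L^1}$
holds for every $\eta>0$. The choice $\eta=1/(2C_\varepsilon)$ bounds
$\|\varrho\|_{L^\infty}$ independently of $\lambda$.

By (T4), $\mathcal T$ has a fixed point. It satisfies $\varrho\geq0$, by the
case $\lambda=1$ above, and therefore solves \eqref{mass}--\eqref{momentum}
with $\int\varrho=M$.
\end{proof}

\section{Functional analysis tools}\label{tools}

Apart from the inequalities of Korn, Poincar\'e and Ehrling and the
Rellich--Kondrachov theorem, we use five classical results. Each of them, in an
equivalent form, is also used in \cite{BS}.

\begin{itemize}
\item[(T1)] \emph{Helmholtz decomposition}, that is, the weak Neumann problem
in $L^t$ (\cite[Section III.1]{Galdi}, \cite[Lemma 4.27]{NS}). Let
$1<t<\infty$. Every $b\in(L^t)^d$ can be written as $b=J+\nabla\pi$ with
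$J\in(L^t)^d$ solenoidal and $\pi\in W^{1,t}$. The fields $J$ and $\nabla\pi$
are unique, and
$\|J\|_{L^t}+\|\nabla\pi\|_{L^t}\leq C(t,\Omega)\|b\|_{L^t}$.

\item[(T2)] \emph{Ne\v{c}as' inequality.} For all $P\in L^{r'}$,
\[
\|P\|_{L^{r'}}\leq C(r,\Omega)\Big(\Big|\int P\Big|+\|\nabla P\|_{V'}\Big).
\]
This is the dual form of Bogovskii's theorem \cite[Lemma 3.17]{NS}: every
$\phi\in L^r$ with zero mean equals $\ddiv\psi$ for some $\psi\in V$ with
$\|\psi\|_V\leq C\|\phi\|_{L^r}$.

\item[(T3)] \emph{Commutator lemma} (\cite{DL}, \cite[Lemma 3.1]{NS}). Let
$b\in L^\kappa(\R^d)$ and $u\in(W^{1,r}(\R^d))^d$ have compact support, where
$\kappa<\infty$ and $\frac1t=\frac1\kappa+\frac1r\leq1$. Then
$\ddiv(b_\delta u-(bu)_\delta)\to0$ in $L^t(\R^d)$ as $\delta\to0$.

\item[(T4)] \emph{Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. A
continuous compact map $\mathcal T$ of a Banach space into itself has a fixed
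point if the solutions of $x=\lambda\mathcal Tx$, $0<\lambda\leq1$, form a
bounded set.

\item[(T5)] \emph{Browder--Minty theorem} \cite{Bro}. A continuous monotone map
$\cA$ from a separable reflexive Banach space to its dual is onto if
$\langle\cA u,u\rangle/\|u\|\to\infty$ as $\|u\|\to\infty$.
\end{itemize}

We also recall, with its proof, a standard consequence of strict monotonicity.
The argument goes back to Leray and Lions \cite{LL}.

\begin{lemma}\label{monotone}
If $u_n,u\in V$ and $\langle\cA u_n-\cA u,u_n-u\rangle\to0$, then $u_n\to u$ in
$V$. Moreover, $\cA:V\to V'$ is a homeomorphism and $\cA^{-1}$ maps bounded
sets to bounded sets.
\end{lemma}

\begin{proof}
The functions $E_n=(\mS(\D u_n)-\mS(\D u)):\D(u_n-u)\geq0$ tend to zero in
$L^1$. Every subsequence has a further subsequence along which $E_n\to0$ a.e.\
with an integrable majorant. By \eqref{growth} and Young's inequality,
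$|\D u_n|^r\leq C(E_n+|\D u|^r)$. So $\D u_n(x)$ is bounded for a.e.\ $x$, and
by \eqref{mono} and the continuity of $\mS$ its only cluster point is
$\D u(x)$. Dominated convergence gives $\D u_n\to\D u$ in $L^r$, which proves
the first claim.

By \eqref{growth} and the continuity of $\mS$, the map $\cA$ is continuous and
$\langle\cA u,u\rangle\geq C_2\|u\|_V^r$. It is onto by (T5) and one-to-one by
\eqref{mono}, and $C_2\|u\|_V^{r-1}\leq\|\cA u\|_{V'}$. If $\cA u_n\to\cA u$,
then $u_n$ is bounded, so $u_n\to u$ by the first claim.
\end{proof}

\end{appendices}

\end{document}
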